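# Distributed Partial Clustering by Greedy Descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large datasets are often noisy and spread over many machines. Guha, Li and Zhang (SPAA 2017) showed that $s$ sites can approximate $k$-median and $k$-means with $t$ outliers in two rounds while sending only $\tilde O(sk+t)$ points. Their algorithm ignores $(1+\epsilon)t$ points, has approximation ratio $O(1+1/\epsilon)$, and takes near-quadratic time at every party.

We give a short, self-contained proof of this theorem. The sites and the coordinator all run one deterministic procedure, the greedy algorithm of Mettu and Plaxton with a cap on the radius. The analysis uses only the triangle inequality and counting. It needs no linear programming, rounding, sampling, local search or convex hulls.

## 1 Introduction

A few stray points can dominate the cost of a clustering, so it is natural to let an algorithm ignore $t$ points of its choice [2]. On distributed data, no site knows how many of these points it holds. If each of $s$ sites prepares for the worst, about $st$ points are sent. The main theorem of Guha, Li and Zhang [7, Theorem 3.6] reduces this term to $t$ for the median and means objectives. The purpose of this paper is to prove that theorem simply and from first principles.

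**Models and Problems.** A set $\mathbb A$ of $n$ points in a metric space is split into nonempty parts $\mathbb A_1,\dots,\mathbb A_s$. Site $i$ holds the $n_i$ points of $\mathbb A_i$. In one round, a coordinator sends a message to each site and receives a reply. The coordinator produces the output. A point is encoded in $B$ bits, and a party can evaluate the distance $d$ between any two points it knows. Distance evaluations and arithmetic operations take unit time.

**Definition 1.1.** Given integers $1\le k\le n$ and $0\le t\le n$, we seek at most $k$ centers $K\subseteq\mathbb A$ and at most $t$ outliers $\mathbb O\subseteq \mathbb A$ minimizing $\sum_{x\in\mathbb A\setminus\mathbb O}d(x,K)^p$. The problem is called *$(k,t)$-median* for $p=1$ and *$(k,t)$-means* for $p=2$.

**Our Results.** We prove the following for both objectives and every $\epsilon>0$. The notation $\tilde O$ hides powers of $\log n$, and nothing that depends on $\epsilon$ or on the aspect ratio of the metric.

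1. A greedy algorithm finds, in near-quadratic time, a solution with $k$ centers and at most $(1+\epsilon)t$ outliers whose cost is $O(1+1/\epsilon)$ times the optimum with $t$ outliers (Theorem 3.1).
2. The same guarantee is achieved in $2$ rounds with $\tilde O((sk+t)B)$ bits of communication, time $\tilde O(n_i^2)$ at site $i$, and time $\tilde O((sk+t)^2)$ at the coordinator (Theorem 3.3).

The second item gives all the bounds of [7, Theorem 3.6], by a different, deterministic algorithm. Our hidden approximation constant is larger. We do not revisit the other results of [7], such as those on $(k,t)$-center and uncertain data. Table 1 compares the two proofs.

| Step | Guha, Li and Zhang [7] | This paper |
|---|---|---|
| At a site | Primal-dual algorithm of [11], adapted to outliers | Greedy, with no outliers |
| Dividing the budget | Convex hulls, an exchange argument, repair of an exceptional site | Textbook knapsack recurrence |
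| At the coordinator | The same primal-dual algorithm, then randomized rounding of two solutions | The same greedy |
| Results imported | From [2], [8] and [11] | None |

*Table 1: Ingredients of the two proofs.*

**Technical Overview.** As in [7], each site summarizes its data by weighted centers, and the coordinator clusters the summaries. An outlier is as cheap to send as a center, so the sites need not ignore anything. Each reports its ordinary clustering cost with $1,2,4,\dots$ centers, and the coordinator picks the cheapest combination with at most $2(sk+t)$ centers in total.

The real difficulty is the last step, which may use only $k$ centers and $(1+\epsilon)t$ outliers. A standard approach is to cap distances at a threshold $\lambda$ and ignore the points that remain far from all centers. However, a black-box $\alpha$-approximation for the capped problem may leave about $\alpha t$ such points. We need a bound on the far points with coefficient exactly $1$.

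The greedy algorithm supplies one. Its analysis charges the excess cost to disjoint balls that are far from the optimal centers. Our observation is that these balls are also close to the greedy centers, so all their points are well served. The optimum's cost on the well-served points pays for the excess, and its cost on the other points pays for the rest. No point is charged twice.

**Related Work.** Charikar et al. [2] introduced partial clustering. The reduction to capped distances is theirs, and they obtained the coefficient $1$ by a primal-dual method. Constant ratios with exactly $t$ outliers are known through much heavier algorithms [3, 13]. Multi-swap local search reaches $(1+\epsilon)t$ outliers in $n^{O(1/\epsilon)}$ time [9]. Jiang and Zhou [12] give a simple reduction to ordinary clustering when all optimal clusters are large compared with $t$.

The greedy descent is due to Mettu and Plaxton [14], who used it without outliers. Dupré la Tour and Saulpic [5] showed that balls can be valued simply by counting their points. Lemma 4.1 and the matching argument in Lemma 4.2 follow this line of analysis, and we claim no novelty for those ideas. What we add is the cap, together with the accounting by well-served points that controls the number of outliers.

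In the distributed setting, combining weighted summaries goes back to Guha et al. [8]. Reporting costs at geometrically spaced budgets is from [7], and was refined for $(k,t)$-center in [4]. Treating outliers as additional centers is also a known device; see [7, Section 4] and [1]. Guo and Li [10] and Grunau and Rozhoň [6] obtain communication independent of $t$ but growing with $1/\epsilon$. The median and means algorithm of [10] is Euclidean and takes exponential time. The fast algorithm of [6] is randomized, assumes a polynomial aspect ratio, and rests on a refined analysis of sampling-based local search.

## 2 Preliminaries

**Notation.** Fix $p\in\{1,2\}$. Point sets may be multisets, stored as distinct points with multiplicities. Sums and cardinalities count multiplicity. We write:

- $\mathcal C(Z,S,t)$ for the sum of $d(x,S)^p$ over $x\in Z$ with the $t$ largest terms omitted (zero if $t\ge|Z|$);
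- $\mathcal C_{\sf opt}(Z,k,t)$ for the minimum of $\mathcal C(Z,S,t)$ over $S\subseteq Z$ with $1\le|S|\le k$.

**Combining Preclustering Solutions.** We use two standard facts in the spirit of [8].

**Lemma 2.1.** *For nonempty finite point sets $Z$ and $K$, there is $K'\subseteq Z$ with $|K'|\le|K|$ and $d(x,K')\le2d(x,K)$ for all $x\in Z$.*

*Proof.* Replace each $o\in K$ by a nearest point $o'\in Z$. For $x\in Z$ we have $d(x,o')\le d(x,o)+d(o,o')\le2d(x,o)$. ∎

**Lemma 2.2.** *Let $\pi:\mathbb A\to\mathbb A$, let $\mathbb M$ be the multiset $\{\pi(x):x\in\mathbb A\}$, and let $L=\sum_{x\in\mathbb A}d(x,\pi(x))^p$. Then for all $S$ and $z$,*
$$\mathcal C(\mathbb A,S,z)\le2\big(L+\mathcal C(\mathbb M,S,z)\big)\qquad\text{and}\qquad \mathcal C_{\sf opt}(\mathbb M,k,t)\le8\big(L+\mathcal C_{\sf opt}(\mathbb A,k,t)\big).$$

*Proof.* We have $d(x,S)^p\le2d(x,\pi(x))^p+2d(\pi(x),S)^p$. Summing over those $x$ whose copy $\pi(x)$ is not ignored gives the first bound. The same bound holds with $\mathbb A$ and $\mathbb M$ exchanged. Apply that version to the optimal centers of $\mathbb A$, and move them into $\mathbb M$ by Lemma 2.1, losing a factor $2^p\le4$. ∎

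## 3 $(k,t)$-Median and $(k,t)$-Means

Algorithm 1 is the distributed algorithm. Let $Q$ be the set of powers of two in $[1,2(k+t)]$.

> **Algorithm 1: Distributed $(k,(1+\epsilon)t)$-median and means**
>
> 1. For each $q\in Q$, site $i$ computes a set $S_i(q)\subseteq\mathbb A_i$ of at most $q$ centers by Theorem 3.1, with no outliers and $\epsilon=1$. It sends a number $f_i(q)$ between $\mathcal C(\mathbb A_i,S_i(q),0)$ and twice that cost.
> 2. The coordinator chooses $q_1,\dots,q_s\in Q$ minimizing $\sum_if_i(q_i)$ subject to $\sum_iq_i\le2(sk+t)$. It sends $q_i$ to site $i$.
> 3. Site $i$ attaches each $x\in\mathbb A_i$ to a nearest center $\pi(x)\in S_i(q_i)$. It sends these centers with their numbers of attached points.
> 4. The coordinator applies Theorem 3.1 to $\mathbb M=\{\pi(x):x\in\mathbb A\}$ with parameters $k,t,\epsilon$, and outputs the result.

**Remark 1.** As in [7], the coordinator specifies the outliers by saying how many copies of each received point are ignored. By the proof of Lemma 2.2, any choice of that many attached points gives the stated cost.

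Lines 1 and 4 rely on the following theorem, which we prove in Section 4.

**Theorem 3.1.** *Let $Z$ be a multiset of $n$ points, $m$ of them distinct. Let $k\ge1$, $t\ge 0$, $\epsilon>0$ and $z=\lfloor(1+\epsilon)t\rfloor$. A deterministic algorithm finds in $\tilde O(m^2)$ time a set $S\subseteq Z$ of at most $k$ centers with*
$$\mathcal C(Z,S,z)\le3\cdot110^p\,(1+1/\epsilon)\cdot\mathcal C_{\sf opt}(Z,k,t).$$

We first bound the cost of the preclustering.

**Lemma 3.2.** *The problem in Line 2 is feasible, and $L=\sum_{x\in\mathbb A}d(x,\pi(x))^p=O(1)\cdot\mathcal C_{\sf opt}(\mathbb A,k,t)$.*

*Proof.* Fix an optimal solution, and suppose it ignores $t_i^*$ points of $\mathbb A_i$. Move its centers into $\mathbb A_i$ by Lemma 2.1, and make these $t_i^*$ points centers as well. Summing over the sites gives
$$\sum_i\mathcal C_{\sf opt}(\mathbb A_i,k+t_i^*,0)\le2^p\,\mathcal C_{\sf opt}(\mathbb A,k,t).$$
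Round $k+t_i^*$ up to a power of two $\hat q_i\in Q$. Then $\sum_i\hat q_i\le2(sk+t)$, so $L\le\sum_if_i(q_i)\le\sum_if_i(\hat q_i)$. By Theorem 3.1, $f_i(\hat q_i)=O(1)\cdot\mathcal C_{\sf opt}(\mathbb A_i,k+t_i^*,0)$. ∎

**Theorem 3.3.** *For distributed $(k,t)$-median and $(k,t)$-means, and every $\epsilon>0$, Algorithm 1 outputs a solution with at most $k$ centers, at most $(1+\epsilon)t$ outliers, and cost $O(1+1/\epsilon)\cdot\mathcal C_{\sf opt}(\mathbb A,k,t)$. It uses $2$ rounds and $\tilde O((sk+t)B)$ bits. It takes $\tilde O(n_i^2)$ time at site $i$ and $\tilde O((sk+t)^2)$ time at the coordinator.*

*Proof.* By Lemmas 3.2 and 2.2, both $L$ and $\mathcal C_{\sf opt}(\mathbb M,k,t)$ are $O(1)\cdot\mathcal C_{\sf opt}(\mathbb A,k,t)$. Theorem 3.1 and the first bound of Lemma 2.2 then give the approximation ratio.

Line 1 is the first round. Each site calls Theorem 3.1 $|Q|=O(\log n)$ times and sends as many numbers. A nonzero cost lies between $d(x,y)^p$ and $n\,d(x,y)^p$, where $d(x,y)$ is the largest distance paid. So we may take $f_i(q)=2^jd(x,y)^p$ and send it as $(x,y,j)$ in $\tilde O(B)$ bits. Lines 2 and 3 form the second round, which carries $s$ integers and at most $2(sk+t)$ weighted points.

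Line 2 is solved by the recurrence
$$F(0,b)=0,\qquad F(i,b)=\min_{q\in Q,\ q\le b}\{F(i-1,b-q)+f_i(q)\}$$
for $i\le s$ and $0\le b\le2(sk+t)$, with $\min\emptyset=\infty$. This takes $\tilde O(s(sk+t))$ time. Line 4 takes $\tilde O((sk+t)^2)$ time, since $\mathbb M$ has at most $2(sk+t)$ distinct points. ∎

## 4 The Centralized Algorithm

We now prove Theorem 3.1. Let $n=|Z|\ge2$, fix a cap $\lambda>0$, and put $\delta=\lambda/n$. Define the capped cost
$$\phi(r)=\begin{cases}0,&r\le\delta,\\ \min\{r,\lambda\}^p,&r>\delta.\end{cases}$$
For $x\in Z$ let $N(x,r)=\{y\in Z:d(x,y)\le r\}$, and define
$$v(x,r)=\phi(r)\,|N(x,r)|,\qquad \rho_S(x)=\min\{\lambda,\ d(x,S)/54\},$$
where $d(x,\emptyset)=\infty$. We call $v(x,r)$ the *value* of the pair $(x,r)$. It is nondecreasing in $r$.

> **Algorithm 2: Greedy descent with cap $\lambda$**
>
> Start with $S=\emptyset$ and repeat $k$ times:
>
> 1. Choose $x\in Z$ maximizing $v(x,\rho_S(x))$, and set $r=\rho_S(x)$.
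> 2. While $r>\delta$, replace $(x,r)$ by $(y,r/2)$, where $y\in N(x,3r)$ maximizes $v(y,r/2)$.
> 3. Add $x$ to $S$.

The pairs visited in one iteration form a *chain*. Its first pair is its *head*, and the point added to $S$ is its *center*. In Line 2 we have $N(y,3r)\subseteq N(x,6r)$. Therefore
$$\text{the balls }N(x,6r)\text{ are nested along a chain, and all contain its center.}\tag{1}$$

**Lemma 4.1.** *Let $(x,r)$ belong to a chain with center $c$. Suppose that $v(h,R)>0$, that $54R\le d(h,c)$, and that $N(h,6R)$ meets $N(x,2r)$. Then $(x,r)$ has a successor in its chain, of value at least $v(h,R)$.*

*Proof.* We have $d(h,x)\le6R+2r$, so (1) gives $54R\le d(h,c)\le6R+8r$. Thus $6R\le r$ and $h\in N(x,3r)$. Positive value implies $R>\delta$, so $r>\delta$ and the chain continues. The next value is at least $v(h,r/2)\ge v(h,R)$. ∎

From now on $S$ is the final output and $\rho=\rho_S$. Fix any nonempty set $K\subseteq Z$ of at most $k$ centers. Let
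$$G=\{w\in Z:\ d(w,S)\le55\min\{\lambda,d(w,K)\}\}$$
be the set of *well-served* points.

**Lemma 4.2.** $\displaystyle\sum_{o\in K}v(o,\rho(o))\le\sum_{w\in G}\phi(d(w,K))$.

*Proof.* Let $\mu=\max_{o\in K}v(o,\rho(o))$, which we may assume is positive. The radii $\rho_S(o)$ only decrease as $S$ grows, so every head has value at least $\mu$. The *tail* of a chain is the suffix starting at its last pair of value at least $\mu$. Its *territory* is the union of the balls $N(x,2r)$ over the pairs of its tail.

*The $k$ territories are disjoint.* Suppose that $(x,r)$ is in the tail of a chain with center $c$, and that $N(x,2r)$ meets the territory of a later chain with head $(h,R)$. That territory lies in $N(h,6R)$ by (1), and $54R\le d(h,c)$ because $c$ was already chosen. By Lemma 4.1, $(x,r)$ has a successor of value at least $\mu$. This contradicts the definition of the tail.

*Each $o\in K$ receives its own tail.* For each territory that meets $K$, take the last pair $(x,r)$ of its tail for which $N(x,2r)$ meets $K$. Give the tail to one point $o\in K\cap N(x,2r)$. These points are distinct by disjointness. Since $|K|\le k$, the remaining points of $K$ can be given distinct tails whose territories miss $K$.

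*If $v(o,\rho(o))>0$, the tail of $o$ contains a pair $(y,u)$ with*
$$v(y,u)\ge v(o,\rho(o))\qquad\text{and}\qquad N(y,2u)\cap K=\emptyset.$$
If the territory misses $K$, take the first pair of the tail. Otherwise apply Lemma 4.1 to the pair $(x,r)$ chosen above, with $(h,R)=(o,\rho(o))$, and take the successor.

Every $w\in N(y,u)$ has $d(w,K)>u$, and $d(w,S)\le7u$ by (1). As $u\le\lambda$, it follows that $N(y,u)\subseteq G$ and
$$v(o,\rho(o))\le\phi(u)\,|N(y,u)|\le\sum_{w\in N(y,u)}\phi(d(w,K)).$$
The balls $N(y,u)$ for different $o$ lie in different territories, so summing over $o$ proves the lemma. ∎

The next lemma is the promised bound with coefficient $1$.

**Lemma 4.3.** $\displaystyle\sum_{w\in Z\setminus G}\phi\big(d(w,S)/55\big)\le\sum_{w\in Z}\phi(d(w,K))$.

*Proof.* Let $o\in K$ be nearest to $w$. Either $\rho(o)=\lambda$, where $\phi$ attains its maximum, or $d(w,S)\le d(w,o)+54\rho(o)$. In both cases
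$$\phi\big(d(w,S)/55\big)\le\phi\big(\max\{d(w,o),\rho(o)\}\big).$$
The right side is $\phi(\rho(o))$ if $w\in N(o,\rho(o))$, and $\phi(d(w,K))$ otherwise. So the sum over $w\notin G$ is at most
$$\sum_{o\in K}v(o,\rho(o))+\sum_{w\in Z\setminus G}\phi(d(w,K)).$$
Now apply Lemma 4.2. ∎

It remains to choose the cap.

*Proof of Theorem 3.1.* If the $\min\{k,m\}$ points of largest multiplicity have cost zero with $z$ outliers, return them. Otherwise $k<m$, $z<n$, and $\mathcal C^*=\mathcal C_{\sf opt}(Z,k,t)$ is positive. Let $K$ be an optimal set of centers, and put
$$\lambda^*=\left(\frac{\mathcal C^*}{z+1-t}\right)^{1/p}.$$
Say that a cap $\lambda$ *passes* if the output of Algorithm 2 satisfies
$$\mathcal C(Z,S,z)\le3(z+1)(55\lambda)^p.\tag{2}$$

*Every $\lambda>\lambda^*$ passes.* For such a cap,
$$\Phi:=\sum_{w\in Z}\phi(d(w,K))\le\mathcal C^*+t\lambda^p<(z+1)\lambda^p.$$
A point with $d(w,S)>55\lambda$ lies outside $G$ and contributes $\lambda^p$ to the left side of Lemma 4.3. Hence there are at most $z$ such points, and we ignore them. For any other point $w$,
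$$\big(d(w,S)/55\big)^p\le\delta^p+\begin{cases}\phi(d(w,K)),&w\in G,\\ \phi(d(w,S)/55),&w\notin G.\end{cases}$$
By Lemma 4.3 these bounds sum to at most $n\delta^p+2\Phi\le3(z+1)\lambda^p$, which proves (2).

*We can find a passing $\lambda\le2\lambda^*$.* Let $D$ be the largest distance paid by the optimum. Since $D^p\le\mathcal C^*\le nD^p$ and $1\le z+1-t\le n$, we have $D/n\le\lambda^*\le nD$. Sort the $O(m^2\log n)$ positive numbers $2^jd(x,y)$ with $x,y\in Z$, $j$ an integer, and $1/n\le2^j\le2n$. One of these candidates lies in $(\lambda^*,2\lambda^*]$, and in particular the largest passes.

Binary search, keeping a passing upper end, finds in $O(\log n)$ tests a passing candidate $\lambda$ that is either the smallest or has a failing predecessor. This does not require the test to be monotone. A failing candidate is at most $\lambda^*$, so $\lambda\le2\lambda^*$. Since $z+1-t>\epsilon t$, inequality (2) gives
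$$\mathcal C(Z,S,z)\le3\cdot110^p\cdot\frac{z+1}{z+1-t}\cdot\mathcal C^*\le3\cdot110^p\,(1+1/\epsilon)\,\mathcal C^*.$$

*Running time.* For each distinct point, sort the others by distance and store the prefix sums of their multiplicities. This takes $\tilde O(m^2)$ time, after which any value $v(x,r)$ is available in $O(\log m)$ time. Algorithm 2 builds $k<m$ chains of $O(\log n)$ pairs each, and selects each pair among at most $m$ options. Maintaining the distances to $S$ and checking (2) take $\tilde O(mk)$ time. So each of the $O(\log n)$ tests takes $\tilde O(m^2)$ time. ∎

## References

[1] A. Agrawal, T. Inamdar, S. Saurabh and J. Xue. Clustering what matters: Optimal approximation for clustering with outliers. arXiv:2212.00696, 2022.

[2] M. Charikar, S. Khuller, D. M. Mount and G. Narasimhan. Algorithms for facility location problems with outliers. SODA 2001.

[3] K. Chen. A constant factor approximation algorithm for $k$-median clustering with outliers. SODA 2008.

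[4] M. de Berg, L. Biabani and M. Monemizadeh. $k$-center clustering with outliers in the MPC and streaming model. arXiv:2302.12811, 2023.

[5] M. Dupré la Tour and D. Saulpic. Faster and simpler greedy algorithm for $k$-median and $k$-means. arXiv:2407.11217, 2024.

[6] C. Grunau and V. Rozhoň. Adapting $k$-means algorithms for outliers. ICML 2022. arXiv:2007.01118.

[7] S. Guha, Y. Li and Q. Zhang. Distributed partial clustering. SPAA 2017. arXiv:1703.01539.

[8] S. Guha, A. Meyerson, N. Mishra, R. Motwani and L. O'Callaghan. Clustering data streams: Theory and practice. *IEEE Trans. Knowl. Data Eng.* 15(3):515–528, 2003.

[9] X. Guo, J. Kulkarni, S. Li and J. Xian. Consistent $k$-median: Simpler, better and robust. AISTATS 2021. arXiv:2008.06101.

[10] X. Guo and S. Li. Distributed $k$-clustering for data with heavy noise. NeurIPS 2018. arXiv:1810.07852.

[11] K. Jain and V. V. Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. *J. ACM* 48(2):274–296, 2001.

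[12] T. Jiang and Y. Zhou. Simple KNN-based outlier detection achieves robust clustering. arXiv:2605.07130, 2026.

[13] R. Krishnaswamy, S. Li and S. Sandeep. Constant approximation for $k$-median and $k$-means with outliers via iterative rounding. STOC 2018.

[14] R. R. Mettu and C. G. Plaxton. The online median problem. *SIAM J. Comput.* 32(3):816–832, 2003.
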